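# NONEXISTENCE OF RANDOM GRADIENT GIBBS MEASURES IN $d=2$ WITHOUT AN INTEGRABILITY CONDITION

Claude

*Autonomous unpublished manuscript*

We study continuous interface models on $\mathbb Z^2$ in an i.i.d. random field. Van Enter and Külske proved that they have no translation-covariant gradient Gibbs measure for which the mean force along an edge is integrable with respect to the disorder.

We remove the integrability condition for nearest neighbor models whose potential is convex up to a bounded perturbation. The assumptions on the disorder and on the growth of the potential are unchanged.

We also show that the condition cannot be removed in general. Translation-covariant gradient Gibbs measures exist in $d=2$ for a nonconvex nearest neighbor model, and for a convex model of range two. For arbitrary potentials and kernels we weaken the condition by the square root of a logarithm.

## 1. Introduction.

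### 1.1. *The setup.*

The heights $\varphi_i\in\mathbb R$, $i\in\mathbb Z^2$, have the formal Hamiltonian

$$H[\eta](\varphi)=\tfrac12\sum_{i,j}p(i-j)V(\varphi_i-\varphi_j)-\sum_i\eta_i\varphi_i .\tag{1}$$

*Assumptions.* We work throughout under the hypotheses of [11]. The potential $V$ is even and $C^1$, and $V(t)/|t|^{1+\varepsilon}\to\infty$ as $|t|\to\infty$, for some $\varepsilon>0$. The kernel $p$ is a symmetric probability distribution of finite range. The fields $\eta_i$ are i.i.d. and symmetric, with $0<\mathbb E\eta_0^2<\infty$.

*Vector fields and gradient fields.* Sites $i,j$ with $p(i-j)>0$ form an edge. A vector field is a function on oriented edges with $X_{ij}=-X_{ji}$. The gradient field of $\varphi$ is $\varphi'_{ij}=\varphi_i-\varphi_j$.

*Translation-covariant gradient Gibbs measures.* For finite $\Lambda$, let $\mu_\Lambda^\psi[\eta]$ be the probability measure with density proportional to $e^{-H[\eta]}$ on the configurations that equal $\psi$ outside $\Lambda$. These measures induce kernels on gradient fields, and a *gradient Gibbs measure* is a law that is invariant under all of them (the DLR equations). A *translation-covariant gradient Gibbs measure* is a measurable map $\eta\mapsto\mu'[\eta]$ that commutes with lattice shifts and gives a gradient Gibbs measure for almost every $\eta$.

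### 1.2. *Main results.*

Without disorder, translation-invariant gradient Gibbs measures exist in $d=2$ for uniformly convex potentials [12]. With disorder, van Enter and Külske [11] considered the mean force $X_{ij}[\eta]=\int\mu'[\eta](d\varphi')V'(\varphi'_{ij})$. Whenever these integrals exist, it satisfies the divergence equation

$$\sum_jp(i-j)X_{ij}=\eta_i\tag{2}$$

([11], Proposition 2.2). They deduced that no translation-covariant gradient Gibbs measure has

$$\mathbb E|X_{ij}[\eta]|<\infty\quad\text{for all edges } ij.\tag{3}$$

For uniformly convex potentials, existence and uniqueness in $d\ge3$ were later treated by Cotar and Külske [7, 8], and the thermodynamic limit in $d\geq4$ by Dario [9]. In $d=2$, Dario, Harel and Peled [10] showed for such potentials that the mean square gradient in a box of side $L$ with zero boundary condition is of order $\log L$.

These two-dimensional results concern moments, and they leave room for measures with heavy tails. To our knowledge, condition (3) has not been removed before. Our main result does so.

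**THEOREM 1.1** (Nonexistence without integrability). *Let $p$ be the nearest neighbor kernel, and suppose that $V$ differs from a convex function by a bounded function. Then there is no translation-covariant gradient Gibbs measure in $d=2$.*

No bound on $V''$ is required. The theorem covers all potentials that are convex outside a compact set, such as $|t|^\alpha$ with $\alpha>1$, $\cosh t$ and polynomial multi-well potentials. It also covers the potentials of Biskup and Kotecký [4].

One might expect (3) to be superfluous in the full generality of [11]. This is false: neither hypothesis of Theorem 1.1 can be dropped.

**THEOREM 1.2** (Existence in $d=2$).

(a) *Let $p$ be the nearest neighbor kernel. For every law of the disorder there is an even $V\in C^\infty$ with $V(t)\ge t^2$ for which a translation-covariant gradient Gibbs measure exists.*

(b) *There are a kernel $p$ of range two and an even $V\in C^\infty$, with $V''\ge\frac12$ and $V(t)\le C(1+t^2)$, for which a translation-covariant gradient Gibbs measure exists whenever the disorder is bounded.*

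So the general model needs some integrability condition, but less than (3) is enough.

**THEOREM 1.3** (General potentials and kernels). *Let $\mu'[\eta]$ be a translation-covariant gradient Gibbs measure in $d=2$ for which the $X_{ij}[\eta]$ exist almost surely. Then*

$$\liminf_{t\to\infty}\frac1{\sqrt{\log t}}\sum_jp(j)\,\mathbb E\min(|X_{0j}|,t)>0 .$$

*In particular, $|X_{0j}|/\sqrt{\log(2+|X_{0j}|)}$ fails to be integrable for some edge $0j$.*

REMARK. The potential in Theorem 1.2(b) is not claimed to have a bounded second derivative. We do not settle whether (3) can be removed for general kernels when $V''$ is bounded above and away from zero.

To prove Theorem 1.1 we first pass from a Gibbs measure to a stationary ground state. A lattice form of the classical fact that Jacobians have mean zero shows that this ground state grows at most polynomially. We then play an energy estimate against the $\sqrt{\log R}$ lower bound of Ajtai, Komlós and Tusnády [2]. This last strategy comes from the work of Huesmann, Mattesini and Otto on Poisson matchings [13, 14], where the initial growth bound follows from monotonicity of the matching.

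The role of planarity is familiar from the Liouville theorems of [6, 5]. Harmonic functions supported on a line of a nonplanar graph, which we use for Theorem 1.2(b), appear in [5]. Both of our examples are hierarchical, in the spirit of Weiss's stationary entire functions [18].

## 2. Proof of Theorems 1.1–1.3.

We write $|x|$ for the maximum norm, $Q_R(x)=\{y:|y-x|\le R\}$ and $Q_R=Q_R(0)$. Nearest neighbor edges $e$ are oriented in the positive coordinate directions, $\nabla_ef$ is the increment of $f$ along $e$, and $E_R$ is the set of such edges within $Q_R$. Constants $c,C$ may depend on the model.

### 2.1. *Three lemmas.*

Let $\Lambda_n$ be rectangles whose side lengths tend to infinity, and let $\varphi^n$ be random configurations defined jointly with $\eta$. We call $(\varphi^n)$ *tight* if the gradients of $\varphi^n$ on a uniformly chosen nearest neighbor edge of $\Lambda_n$ form a tight sequence. The first lemma is a standard construction in the manner of [1].

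**LEMMA 2.1.** *If $(\varphi^n)$ is tight, then $(\eta,\nabla\varphi^n)$, seen from a uniformly chosen site of $\Lambda_n$, converges along a subsequence to a translation-invariant law. If moreover $\varphi^n$ has conditional law $\mu_{\Lambda_n}^{\psi_n}[\eta]$ given $\eta$, then a translation-covariant gradient Gibbs measure exists.*

PROOF. The proportion of sites within a fixed distance of the boundary tends to zero. Hence every coordinate is tight and every limit is translation invariant. The Gibbs kernel of a fixed finite set is local, and by dominated convergence it is weakly continuous in the field and the boundary condition. So the DLR equations, tested against bounded continuous local functions of $(\eta,\nabla\varphi)$, pass to the limit. The conditional law of $\nabla\varphi$ given $\eta$ is the required measure. □

Let $U$ be even and convex with $|V-U|\le b$, and let $W$ be its Legendre transform. Put

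$$G(t,s)=U(t)+W(s)-ts\ge0 .$$

This vanishes exactly when $s$ lies in the subdifferential $\partial U(t)$. Both $U$ and $W$ are finite and superlinear. Thus $G\to\infty$ when one argument diverges and the other stays bounded.

**LEMMA 2.2.** *If a vector field $X$ satisfies (2) on $\Lambda$, then for every configuration $\psi$,*

$$\int\mu^\psi_\Lambda[\eta](d\varphi)\sum p(i-j)G(\varphi'_{ij},X_{ij})\le\sum p(i-j)G(\psi'_{ij},X_{ij})+C|\Lambda| .$$

*The sums run over the unoriented edges that meet $\Lambda$, and $C$ does not depend on $\eta,\psi,X,\Lambda$.*

PROOF. Let $h$ be the Hamiltonian in $\Lambda$ with potential $U$, minus its minimum, and let $u$ be a minimizer. By convexity $h((u+\varphi)/2)\le h(\varphi)/2$, so $\int e^{-h/2}\le2^{|\Lambda|}\int e^{-h}$. Replacing $U$ by $V$ changes the energy by at most $b|\Lambda|$. Therefore $\mu_\Lambda^\psi(e^{h/2})\le(2e^{2b})^{|\Lambda|}$, and Jensen's inequality gives $\mu_\Lambda^\psi(h)\le C|\Lambda|\le h(\psi)+C|\Lambda|$. By (2) and summation by parts, $h(\varphi)$ differs from $\sum p(i-j)G(\varphi'_{ij},X_{ij})$ by a constant. □

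Every even convex function on $\mathbb R$ lies within bounded distance of a smooth one: interpolate linearly between sufficiently close nodes and round off the corners.

There are functions $J^x$ on the nearest neighbor edges with

$$\sum_eJ^x_e\nabla_ef=f(x)\ \text{ for finitely supported }f,\qquad|J^x_e|\le\frac C{1+\operatorname{dist}(x,e)} .\tag{4}$$

One can take a multiple of the gradient of the potential kernel ([15], Theorem 4.4.4). The field $Y=\sum_{x\in Q_R}\eta_xJ^x$ then satisfies

$$\sum_x\eta_xf(x)=\sum_eY_e\nabla_ef\ \text{ for $f$ supported in }Q_R,\qquad\mathbb EY_e^2\le C\log R .\tag{5}$$

Let $\Phi_R$ be the maximum of $\sum\eta_xf(x)$ over all $f$ supported in $Q_{R-1}$ with $|\nabla f|\le1$. The next lemma is a version of the lower bound of [2]. We prove it by Lipschitz truncation, as in [3].

**LEMMA 2.3.** *There is $c_0>0$ such that $\mathbb P(\Phi_R\ge c_0R^2\sqrt{\log R})\ge c_0$ for all large $R$.*

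PROOF. With $r=\lfloor R/4\rfloor$, put

$$w(x)=\sum_{y\in Q_r}\operatorname{sgn}(\eta_y)\log_+\frac r{1+|x-y|}.$$

This function is supported in $Q_{R/2}$. By independence and symmetry, $\mathbb E\sum\eta_xw(x)\ge cR^2\log R$ and $\mathbb E|\nabla_ew|^4\le C\log^2R$.

For each $\lambda>0$ there is an $f$ supported in $Q_{R-1}$ with

$$|\nabla f|\le C\lambda,\qquad\sum|\nabla(w-f)|^2\le C\lambda^{-2}\sum|\nabla w|^4 .$$

To see this, let $m$ be the Hardy–Littlewood maximal function of $|\nabla w|$. Recall that $\sum m^4\le C\sum|\nabla w|^4$ and $|w(x)-w(y)|\le C|x-y|(m(x)+m(y))$. If $m\le\lambda$ outside $Q_{R-1}$, let $f$ be a $C\lambda$-Lipschitz extension of $w$ from $\{m\le\lambda\}$. The error is then at most $C\sum_{m>\lambda}m^2$. Otherwise $\sum|\nabla w|\ge c\lambda R^2$, and $f=0$ works by Hölder's inequality.

By (5) and the Cauchy–Schwarz inequality,

$$cR^2\log R\le C\lambda\,\mathbb E\Phi_R+C\lambda^{-1}R^2(\log R)^{3/2}.$$

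Taking for $\lambda$ a large multiple of $\sqrt{\log R}$ gives $\mathbb E\Phi_R\ge cR^2\sqrt{\log R}$. Also $\Phi_R\le\sum_{E_R}|Y_e|$, so $\mathbb E\Phi_R^2\le CR^4\log R$. The Paley–Zygmund inequality concludes the proof. □

### 2.2. *Proof of Theorem 1.1.*

Suppose that a translation-covariant gradient Gibbs measure exists. We absorb the weight $\frac14$ into $V$, and choose $U$ even, convex and smooth, with $U(0)=0$ and $V-U$ bounded. With $q=1+1/\varepsilon$ we have

$$0\le W(s)\le C(1+|s|^q),\qquad U(t)+W(U'(t))=tU'(t).\tag{6}$$

*A stationary ground state.* Sample $\eta$, and then $\nabla\varphi$ from $\mu'[\eta]$. Let $u^n$ be a measurably chosen minimizer of the Hamiltonian with potential $U$ in $Q_n$, with boundary condition $\varphi$. The field $X^n=U'(\nabla u^n)$ satisfies the divergence equation on $Q_n$, and $G(\nabla u^n,X^n)=0$.

The DLR equations and Lemma 2.2 give $\mathbb EG(\nabla_e\varphi,X^n_e)\le C$ for a uniformly chosen $e\in E_n$. Since $\nabla\varphi$ is stationary, $X_e^n$ is tight, and hence so is $\nabla_eu^n$. Lemma 2.1 yields a stationary pair $(\eta,\nabla u)$ such that, with $a=\nabla u$ and $X=U'(a)$,

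$$\sum_eX_e\nabla_ef=\sum_x\eta_xf(x)\quad\text{for all finitely supported }f.\tag{7}$$

We shall show that no such pair exists.

**PROPOSITION 2.4** (Polynomial growth). *There is $C$ such that $\sum_{E_R}|a_e|\le R^C$ with probability tending to one.*

PROOF. Let $a_k(x)$ and $X_k(x)$ be the values on the edge from $x$ to $x+e_k$. Put

$$A(x)=X_1(x)-X_1(x-e_1),\qquad B(x)=X_2(x)-X_2(x-e_2).$$

Then $A+B=-\eta$, so $(AB)_+\le\eta^2/4$.

For bounded, jointly stationary fields $F_1,F_2$, expanding the products shows that

$$\mathbb E\big[(F_1(0)-F_1(-e_1))(F_2(0)-F_2(-e_2))\big]=\mathbb E\big[(F_1(e_2)-F_1(0))(F_2(e_1)-F_2(0))\big].\tag{8}$$

Let $F_k$ be $X_k$ truncated at $\pm M$, which is a nondecreasing function of $a_k$. Since $a$ is a gradient, $a_1(e_2)-a_1(0)=a_2(e_1)-a_2(0)$. The integrand on the right of (8) is therefore nonnegative.

The positive part of the integrand on the left is at most $(A(0)B(0))_+$. So its negative part has mean at most $\mathbb E\eta_0^2/4$. Letting $M\to\infty$, Fatou's lemma shows that $AB$ is integrable. As $A^2+B^2=\eta^2-2AB$, both $A$ and $B$ are square integrable.

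Consequently, with probability tending to one, $\sum_{Q_R}(|A|+|B|)$, $|X_1(\pm Re_2)|$ and $|X_2(0)|$ are all at most $R^3$. On this event $|X|\le2R^3$ along the top row, the bottom row and the central column of $Q_R$. By Young's inequality and (6), $|a|\le W(|X|+1)$. Thus $u-u(0)$ is polynomially bounded on these three lines.

Along any other column $X_2$ varies by at most $R^3$. Either $|X_2|\le R^3$ on the whole column, or $X_2$ has a constant strict sign and $u$ is monotone along it. In both cases the polynomial bound extends from the endpoints to the column. □

*Large values of the field.* Since $W(\eta_0)$ need not be integrable, we have to isolate the large fields. Let $n$ be large and $\sigma=\sqrt n$. For $x\in\Lambda:=Q_{8^{2n}}$ put $\rho_x=\lfloor|\eta_x|/\sigma\rfloor$, and call $x$ a *spike* if $\rho_x\ge1$. Note that

$$n\,\mathbb E\rho_0^2\le\mathbb E[\eta_0^2;|\eta_0|\ge\sigma]\to0 .\tag{9}$$

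An edge is *regular* if it is not contained in $Q_{2\rho_x}(x)$ for any spike $x$. Let $E_R^*$ be the set of regular edges in $E_R$.

A $*$-path is a path with steps of maximum norm one. A step is free if both its ends lie in $Q_{3\rho_x}(x)$ for some spike $x$. Let $d(z,y)$ be the least number of nonfree steps in a $*$-path from $z$ to $y$. Call $z$ *good* if $d(z,y)\ge|z-y|/2$ for all $y$. The following estimate is of the kind known for greedy lattice animals [16].

**LEMMA 2.5.** *As $n\to\infty$, $\mathbb P(z\text{ is good})\to1$ uniformly in $z$.*

PROOF. With probability $1-O(1/n)$, all $\rho_x$ are at most $2^{6n}$. For $0\le k\le6n$ let $\pi_k=\mathbb P(2^k\le\rho_0<2^{k+1})$. Define the length of a sequence of distinct spikes $x_1,\dots,x_m$ as $\ell=\sum_i(1+|x_i-x_{i-1}|)$, where $x_0=z$. Let $Z_k$ be the supremum of $m/\ell$ over the sequences with all $\rho_{x_i}\in[2^k,2^{k+1})$, or zero if there are none. Using $1_{\{m>t\ell\}}\le e^{m-t\ell}$, we get

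$$\mathbb P(Z_k>t)\le\sum_{m\ge1}\Big(e\pi_k\sum_ye^{-t(1+|y|)}\Big)^m\le\sum_{m\ge1}(C\pi_k/t^2)^m .$$

Hence $\mathbb EZ_k\le C\sqrt{\pi_k}$. By Cauchy–Schwarz and (9), $Z=\sum_{k\le6n}2^{k+1}Z_k$ has mean at most $C(n\mathbb E\rho_0^2)^{1/2}\to0$.

Passing to a subsequence of spikes does not increase the length. So, with probability tending to one, every sequence of distinct spikes has $\Sigma:=\sum_i\rho_{x_i}\le Z\ell\le\ell/14$.

An optimal path from $z$ to $y$ can be chosen so that its free stretches belong to distinct spikes. For this sequence, $\ell\le d(z,y)+7\Sigma$ and $|z-y|\le d(z,y)+6\Sigma$. It follows that $\Sigma\le d(z,y)/7$ and $|z-y|\le2d(z,y)$. □

In the next two lemmas $R=8^j$ is deterministic, with $n\le j<2n$.

**LEMMA 2.6.** *With probability at least $c_0-o(1)$, we have $\sum_{E_R^*}|X_e|\ge c_0\sigma R^2/8$.*

PROOF. Let $f$ attain $\Phi_R$. On the union of the good sites and the complement of $Q_{R-1}$, it is $4$-Lipschitz for $d$. Extend it from this set to a function $\hat f$ on $\mathbb Z^2$ with the same property. Then $|\nabla\hat f|\le4$, and $\nabla\hat f$ vanishes off $E_R^*$.

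By (5), $|\sum\eta(f-\hat f)|$ is at most $5\sum|Y_e|$, the sum being over the edges of $E_R$ with an endpoint that is not good. This sum has mean $o(\sigma R^2)$ by Cauchy–Schwarz and Lemma 2.5. Now apply Lemma 2.3, and (7) with $\hat f$. □

Put

$$S(R)=R^2+\sum_{E_R^*}|a_e|,\qquad L=S(8R)/R^2 .$$

**LEMMA 2.7** (Energy estimate). *There are random variables $T_e\ge0$ with $\mathbb E(T_e/\sigma)^m\le C_m$ for all $m$, such that the following holds. If the origin is good, there are weights $\theta_e\in[0,1]$, equal to one on $E_R^*$, with*

$$\sum_{E_{8R}}\theta_eX_ea_e\le\sum_{E_{8R}}\theta_e\big(L|X_e|+T_e|a_e|+LT_e\big).\tag{10}$$

PROOF. We construct a test function for (7) in two steps, and then estimate the field term.

*Cutting off.* For $2R\le k<3R$, the set $\{y:d(0,y)\le k\}$ is $*$-connected and lies between $Q_k$ and $Q_{2k}$. Let $\Gamma_k$ consist of the sites that are $*$-adjacent to it and lie in the infinite nearest neighbor component of its complement. By a lemma of Kesten (see [17]), this exterior boundary of a finite $*$-connected set is nearest neighbor connected.

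The sets $\Gamma_k$ lie in $Q_{6R}\setminus Q_{2R}$ and separate $Q_R$ from infinity. They are disjoint, because $d(0,\cdot)=k+1$ on $\Gamma_k$. They avoid $Q_{2\rho_x}(x)$ for every spike $x$, because every step from a site of that square is free. Hence $u$ oscillates by at most $S(8R)/R=LR$ on one of them, say $\Gamma$.

Normalize $u$ to vanish at a site of $\Gamma$, and let $h(x)=L(|x|-R)_+$. Then $h\ge|u|$ on $\Gamma$. Put $f=\operatorname{sgn}(u)(|u|-h)_+$ on the finite components of $\mathbb Z^2\setminus\Gamma$, and $f=0$ elsewhere. Interpolating $u$ and $h$ linearly along each edge gives

$$\nabla_ef=\theta_e(a_e+r_e),\qquad0\le\theta_e\le1,\quad|r_e|\le L,\tag{11}$$

with $\theta_e=1$ on $E_R$.

*Removing small level lines.* Rotated by a right angle, $\nabla f$ is a finitely supported divergence-free flow on the dual lattice. Decomposing it into simple cycles gives $f=\sum_\alpha t_\alpha1_{D_\alpha}$. Here each $D_\alpha\subset Q_{6R}$ is the interior of a cycle, and the gradients of the terms do not cancel on any edge.

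Delete a term if all edges crossed by its cycle lie in $Q_{2\rho_x}(x)$ for one spike $x$. The remaining sum $\tilde f$ still has the form (11), with smaller weights that equal one on $E_R^*$. A remaining cycle that separates two sites of $Q_{\rho_x}(x)$ crosses at least $\rho_x$ edges of $Q_{2\rho_x}(x)$. Therefore

$$\rho_x\operatorname*{osc}_{Q_{\rho_x}(x)}\tilde f\le\sum_{e\subset Q_{2\rho_x}(x)}|\nabla_e\tilde f| .\tag{12}$$

*The field term.* Let $\bar J^x$ be the average of $J^y$ over $y\in Q_{\rho_x}(x)$, and put $\bar Y=\sum_{x\in\Lambda}\eta_x\bar J^x$. Let $N_e$ count the spikes $x$ with $e\subset Q_{2\rho_x}(x)$, and set $T_e=|\bar Y_e|+2\sigma N_e$.

In $\sum\eta_x\tilde f(x)$, replace $\tilde f(x)$ by its average over $Q_{\rho_x}(x)$. By (4), the result is $\sum\bar Y_e\nabla_e\tilde f$. The error is bounded by (12), since $|\eta_x|\le2\sigma\rho_x$ at a spike. Thus $\sum\eta_x\tilde f(x)\le\sum T_e|\nabla_e\tilde f|$, and (7) gives (10).

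By (4), $|\bar J^x_e|\le C/(1+\rho_x+\operatorname{dist}(x,e))$. So $\bar Y_e$ is a sum of independent symmetric variables, each bounded by $C\sigma$, with total variance at most $C\sigma^2$. Also $N_e$ is a sum of independent indicators, with mean at most $C\mathbb E\rho_0^2$. Bernstein's inequality gives the moment bounds. □

*Choice of scales.* The function $W(t)/t^q$ is bounded for $t\ge1$. Choosing $s$ where it is at least half of its supremum over a half-line, we find arbitrarily large $s$ with

$$W(t)\le2(t/s)^qW(s)\quad\text{for all }t\ge s.\tag{13}$$

Let $s\to\infty$ through such values. Then $\tau:=W(s)/s\to\infty$. For $t>0$ and $\lambda\ge1$,

$$t<\tau\ \Rightarrow\ U'(t)<s,\qquad\qquad t>2^{q+1}\lambda^{q-1}\tau\ \Rightarrow\ U'(t)>\lambda s.\tag{14}$$

Indeed, $U'(t)\ge s$ implies $t\ge W(U'(t))/U'(t)\ge\tau$. Likewise $U'(t)\le\lambda s$ implies $2\lambda st\le U(t)+W(2\lambda s)\le\lambda st+2(2\lambda)^qs\tau$.

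Take $n=\lceil C_0s^2\rceil$, with $C_0$ so large that $c_0\sigma R^2/8\ge s|E_R|$ for all $R$. By Proposition 2.4, $S(8^{2n})\le C^n$ with probability tending to one. On this event, at most $n\log C/\log D$ of the ratios $S(8^{j+1})/S(8^j)$, $n\le j<2n$, exceed $D$, since they are all at least one. So there are a constant $D$ and a deterministic $R=8^j$ in this range such that

$$L\le D\,S(R)/R^2\tag{15}$$

with probability at least $1-c_0/2$.

Finally, let $M\to\infty$ so slowly that $M=o(\tau)$ and $U'(M)\le s$. By stationarity, $\mathbb P(|a_e|>M)\to0$. By (13), $W(4T_e)\le2s\tau(1+4T_e/s)^q$. The Markov and Cauchy–Schwarz inequalities now show that, with positive probability, the origin is good, (15) and the bound of Lemma 2.6 hold, and

$$\sum_{E_{8R}}T_e\le CsR^2,\qquad\sum_{E_{8R}}1_{\{|a_e|>M\}}=o(R^2),\qquad\sum_{E_{8R}}W(4T_e)1_{\{|a_e|>M\}}=o(s\tau R^2).\tag{16}$$

We work on this event.

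*The contradiction.* If $|a_e|\le M$, then $L|X_e|+T_e|a_e|\le Ls+MT_e$. On the other edges we use

$$L|X_e|\le\tfrac14X_ea_e+LU'(4L),\qquad T_e|a_e|\le\tfrac14X_ea_e+\tfrac14W(4T_e).$$

Since $X_ea_e\ge0$, (10) and (16) yield

$$\mathcal E:=R^{-2}\sum_{E_R^*}X_ea_e\le CLs+o(s\tau)+o(1)\,LU'(4L).\tag{17}$$

On the other hand, $X_ea_e\ge W(X_e)$, so Lemma 2.6 and Jensen's inequality give $\mathcal E\ge W(s)=s\tau$. If $4L<\tau$, then $U'(4L)<s$ by (14), and (17) gives $s\tau\le CLs+o(s\tau)$. In either case $L\ge c\tau$.

Fix $\lambda\ge1$. By (14) there is a constant $K=K(\lambda)\ge4$ with $U'(KL)>\lambda s$. Split the edges according to whether $|a_e|\le M$, $M<|a_e|\le KL$ or $|a_e|>KL$. Using (16) and (17), we obtain

$$\frac{S(R)}{R^2}\le1+CM+o(1)KL+\frac{\mathcal E}{U'(KL)}\le\Big(\frac C\lambda+o(1)\Big)L,$$

with $C$ independent of $\lambda$. For $\lambda>2CD$ this contradicts (15), and Theorem 1.1 is proved. □

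### 2.3. *The convexity assumption: proof of Theorem 1.2(a).*

We design $V$ so that the boundary condition forces a sparse hierarchy of nearly rigid walls.

*The pattern.* Let $R_0$ be a square of $3\times3$ sites. The rectangle $R_n$ consists of two translates of $R_{n-1}$ separated by one line of sites, the *wall*. The wall is vertical for odd $n$ and horizontal for even $n$, and it has $\ell=\ell_n$ sites. We describe the vertical case. The *frame* of $R_n$ is the set of sites on its four sides.

Let $u_0=0$ on $R_0$. Given $u_{n-1}$, put

$$m_n=2\max|u_{n-1}|+3,\qquad g=100|R_n|m_n,\qquad A=100|R_n|g .$$

Define $u_n$ as $u_{n-1}-A$ on the left copy, $u_{n-1}+A$ on the right copy, and $jg$ at the $j$th site of the wall, $1\le j\le\ell$. In row $j$, denote the increments of $u_n$ into and out of the wall by $t_j$ and $t_{-j}$. Then $|t_{\pm j}-(A\pm jg)|\le m_n$.

Let $\epsilon_0=1$, $\epsilon_n=\epsilon_{n-1}/(5\ell)$ and $E=2\ell^2+\ell-1$. Choose a smooth even function $F_n\ge0$ with the following values on $[0,\infty)$:

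- $F_n=0$ on $[0,m_n-1]$;
- $F_n=1$ within $2\epsilon_n$ of $g$, and $F_n\ge1$ within $4\epsilon_n$ of $g$;
- $F_n=\ell$ within $2\epsilon_n$ of each $t_{\pm j}$, and $F_n\ge\ell$ within $4\epsilon_n$ of it;
- $F_n(t)=E+1$ for all other $t\ge m_n$.

Write $\mathcal F_n(\varphi)=\sum_{e\subset R_n}F_n(\nabla_e\varphi)$. Call the frame *admissible* if, after adding a constant to $\varphi$, we have $|\varphi-u_n|\le\epsilon_n$ on it.

**LEMMA 2.8.** *Suppose that the frame of $R_n$ is admissible and $\mathcal F_n(\varphi)<E+1$. Then the frames of both copies of $R_{n-1}$ are admissible, and $|\nabla\varphi|\le m_{n+1}-1$ in $R_n$.*

PROOF. Each $|\nabla_e\varphi|$ is less than $m_n$, or within $4\epsilon_n$ of $g$, or within $4\epsilon_n$ of some $t_{\pm j}$. Call $e$ small, medium or large accordingly. The last assertion follows at once.

Each row has total increment at least $2A-m_n$. So it contains at least two large edges and contributes at least $2\ell$ to $\mathcal F_n$. The wall has total increment at least $(\ell-1)g-2\epsilon_n$. Either it contains a large edge and contributes at least $\ell$, or all its increments are within $4\epsilon_n$ of $+g$ and it contributes at least $\ell-1$.

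As $\mathcal F_n<E+1$, the second case holds, and all vertical edges off the wall are small. The heights next to the wall are therefore within $(\ell+1)m_n$ of $\mp A$. So the increments into and out of the wall in row $j$ are within $g/3$ of $A\pm jg$, and hence within $4\epsilon_n$ of $t_{\pm j}$. Summing errors along the wall, we find $|\varphi-u_n|\le(1+4\ell)\epsilon_n\le\epsilon_{n-1}$ on the two adjacent columns. □

*The potential.* Put

$$V(t)=t^2+\sum_{n\ge1}c_nF_n(t).$$

The sum is locally finite, and the $c_n>0$ are chosen inductively. Take $h_n$ with $\mathbb P(\max_{R_n}|\eta|>h_n)\le2^{-n}$. Consider the Gibbs measure inside the frame of $R_n$ for the potential $t^2+\sum_{k<n}c_kF_k$. By compactness, it gives the event $\{|\varphi-u_n|\le\epsilon_n\text{ on }R_n\}$ probability at least some $\kappa_n>0$, uniformly over admissible frames and $|\eta|\le h_n$.

On this event $\mathcal F_n=E$, and all terms $F_k(\nabla_e\varphi)$ with $k>n$ vanish. For the full potential $V$, the event $\{\mathcal F_n\ge E+1\}$ thus has probability at most $e^{-c_n}/\kappa_n$. Choose $c_n$ to make this at most $2^{-n}$.

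Now sample the Gibbs measure in $R_N$ with the values $u_N$ on the frame, and fix a copy of $R_n$ in $R_N$. Apply the Markov property and Lemma 2.8 along the nested rectangles that contain it. This shows that $|\nabla\varphi|\le m_{n+1}$ on the copy, except with probability at most $2\sum_{k\ge n}2^{-k}$. The copies of $R_n$ contain all but a fraction $O(2^{-n/2})$ of the edges of $R_N$. So these measures are tight, and Lemma 2.1 applies. □

### 2.4. *The nearest neighbor assumption: proof of Theorem 1.2(b).*

We construct a convex $U$, rectangles $B_N$ and a tight sequence of deterministic configurations $u=u^N$. For every bounded $\eta$ we then find a solution $X$ of (2) on $B_N$ with

$$\sum p(i-j)G(u'_{ij},X_{ij})\le C|B_N| .\tag{18}$$

This is enough. Indeed, (18) makes $X$ tight on a uniformly chosen edge. Lemma 2.2 then makes the measures $\mu^u_{B_N}[\eta]$ tight for every $V$ within bounded distance of $U$, and Lemma 2.1 applies.

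*The kernel.* Let $p$ have the symmetries of the square lattice. Let $884\,p$ equal $49,72,68,16$ at $(1,0),(1,1),(2,0),(2,1)$, respectively, and vanish off the orbits of these points. The function that equals $(-4)^k$ at $(k,0)$ and zero off this line is $p$-harmonic, because

$$68-16\cdot\tfrac{17}4=0,\qquad49-72\cdot\tfrac{17}4+16\cdot\tfrac{257}{16}=0,\qquad-49\cdot\tfrac{17}4+68\cdot\tfrac{257}{16}=884 .$$

In this subsection, neighbors are sites joined by an edge of $p$.

*Blocks and spines.* Let $L_{-1}=2$, let $L_0$ be a large integer, and put $L_{m+1}=2L_m+L_m^8(L_{m-1}+6)$. The block of order $n$ is

$$B_n=\{(k,r):0\le k<L_n,\ -2\le r<L_{n-1}+4\},$$

and its *spine* is the part with $k\ge2$ and $0\le r\le3$. For each $0\le m<n$, tile the rectangle

$$\{2L_m\le k<L_{m+1},\ 4\le r<L_m+4\}$$

by $L_m^8$ copies of $B_m$, rotated by a right angle so that their last column lies in row $4$. These are the *children* of $B_n$.

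Fix $N$ and consider $B_N$ with all its descendants. We prolong the spine of $B_N$ itself by two columns. Each descendant's spine is separated from three sides of its block by at least two lines of sites. So its neighbors lie in its own block or in the spine of its parent. Consequently, two distinct spines are joined by an edge only if they are parent and child, and then only the last two columns of the child are involved.

Fix $b_0,\dots,b_3>0$, linearly independent over $\mathbb Q$. Put $u(k,r)=b_r(-4)^k$ on each spine, in its own coordinates, and $u=0$ elsewhere. Spines of order $m$ occupy a fraction at most $4/L_{m-1}$ of $B_N$. These fractions are summable, so the configurations $u$ are tight.

Continue the formula for each child by two more columns, which lie in rows $3$ and $2$ of the parent's spine. Let $g$ consist of these continued values, with $g=0$ elsewhere, and put $v=u+g$. Note that $g$ vanishes on the last two columns of every spine.

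A child that meets column $k$ of its parent has length at most $k/2$. So at a spine site $x$ in column $k$, both $g_x$ and the values of $u$ at the neighbors of $x$ in children are $O(2^k)$, uniformly in $L_0$. They vanish for $k<2L_0$.

The function $v$ is a sum of truncated harmonic functions. The truncation at the start of a spine creates bounded errors. The truncation at the continued end of a child creates errors only in the four rows of the parent's spine. Hence the residual charge

$$\zeta_i=\eta_i-\sum_jp(i-j)(v_i-v_j),\qquad i\in B_N,$$

is bounded off the spines, and is $O(2^k)$ in column $k$ of a spine.

*The potential.* We list some *centers* $t$, each with an interval and an offset.

- For a spine site $x$, let $M_x^+$ and $M_x^-$ be the largest and smallest among $0$ and the values of $u$ at the neighbors of $x$ in children. Take the center $t=u_x$, the interval $[t-M_x^+,t-M_x^-]$ and the offset $g_x$.
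- For neighbors $x,y$ in the same spine, take the center $t=u_x-u_y$, the interval $\{t\}$ and the offset $0$.

These data depend only on the coordinates within the spine. We include them for all $k\geq2$, together with their reflections in the origin.

For a center of the first kind, $|t|$ determines $(k,r)$. No center is of both kinds: a difference across rows involves two of the $b_r$, and a difference within row $r$ has modulus $5b_r4^k$ or $15b_r4^k$. The positive centers lie in finitely many geometric progressions of ratio $4$, so the ratios of consecutive ones are bounded away from $1$.

Fix a small $\delta>0$. Take $L_0$ so large that each interval lies within $\delta|t|$ of its center $t$, and each offset has modulus at most $\delta|t|$. Define an odd function $\gamma$ as follows. It equals the offset on each interval, jumps upward by $\delta|t|$ at each of the two ends, and is affine between consecutive intervals. For small $\delta$, the intervals are disjoint and all slopes have modulus at most $\frac12$. Put

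$$U(t)=\tfrac12t^2+\int_0^t\gamma .$$

Then $U(t)\le Ct^2$, and $U-t^2/4$ is convex. The latter implies

$$G(t,s)\le\operatorname{dist}(s,\partial U(t))^2 .\tag{19}$$

Smoothing $U-t^2/4$ gives a potential $V$ as in the theorem, within bounded distance of $U$.

The construction has three consequences.

(i) If $x,y$ are neighbors and do not lie in the same spine, then $v'_{xy}\in\partial U(u'_{xy})$.

(ii) For an edge within a spine, at column $k$, we have $\partial U(u'_{xy})\supset u'_{xy}+[-c4^k,c4^k]$ and $v'_{xy}=u'_{xy}+O(2^k)$.

(iii) For each child, fix a site $x=(k,3)$ of the parent directly opposite its spine. The last two columns of the child carry opposite signs. So $M_x^+>0>M_x^-$, and these values are attained at neighbors $y^+,y^-$ in the child. The gradients $u'_{xy^\pm}$ are the two ends of an interval, whence

$$\partial U(u'_{xy^+})\supset v'_{xy^+}+[-c4^k,0],\qquad\partial U(u'_{xy^-})\supset v'_{xy^-}+[0,c4^k].$$

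*The flow.* We set $X=v'+Z^1+Z^2$, where $Z^1+Z^2$ carries the charges $\zeta$ out of $B_N$. Then (2) holds on $B_N$.

The flow $Z^1$ moves charge onto the spines. In a block of order $n$, consider the sites that lie neither in its spine nor in its children. Those with $k\ge2L_{n-1}$ are within distance two of the spine and send their charge to the nearest spine site. This gives a bounded flow. The other $O(L_{n-1}^2)$ sites send their charge to $(2L_{n-1},0)$ along shortest lattice paths. The latter flows, over all blocks of order $n$, have squared $\ell^2$ norm at most $C|B_N|L_{n-1}^6/L_n$. Summing the norms over $n$ gives $\sum(Z^1)^2\le C|B_N|$.

The flow $Z^2$ moves the collected charge along each spine toward its end. From there it passes to the parent through $y^+$ or $y^-$, whichever has the appropriate sign in (iii). It finally leaves $B_N$ along the prolonged spine. The charge that passes column $k$ of a spine, or enters it there from a child, comes from $O(k^2)$ sites, each with $|\zeta|\le C2^k$. So $Z^2=O(k^22^k)$ on these edges.

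Since $(Ck^22^k-c4^k)_+$ is bounded in $k$, (i)–(iii) give $\operatorname{dist}(X_{ij},\partial U(u'_{ij}))\le C+|Z^1_{ij}|$ on every edge. Together with (19), this proves (18). □

### 2.5. *Proof of Theorem 1.3.*

Let $m(t)=\sum_jp(j)\mathbb E\min(|X_{0j}|,t)$. Suppose that $m(t)=o(\sqrt{\log t})$ along a sequence $t\to\infty$, and put $R=\lfloor t^{1/3}\rfloor$. By (2) and summation by parts, $\Phi_R\le C\sum|X_{ij}|$, where the sum is over the $O(R^2)$ edges that meet $Q_R$.

The probability that some term exceeds $t$ is at most $CR^2m(t)/t\to0$. The sum of the terms truncated at $t$ has mean $o(R^2\sqrt{\log R})$. So $\Phi_R/(R^2\sqrt{\log R})\to0$ in probability, contrary to Lemma 2.3. The last assertion of the theorem follows by dominated convergence. □
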